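\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\LL}{\mathcal{L}}

\title[A short proof of the Alladi--Andrews--Berkovich theorem]
{A short proof of the four-parameter partition theorem of
Alladi, Andrews and Berkovich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alladi, Andrews and Berkovich extended G\"ollnitz's partition theorem to four
primary colours by proving a four-parameter $q$-series identity. We give a
short, self-contained proof of the identity and of the partition theorem. Two
ways of splitting one polynomial of degree five show that the generating
function satisfies $G(A,B,C,D)=(1+Aq)\,G(Aq,B,C,D)$. Since $G$ is symmetric and
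has constant term $1$, this determines it. The only $q$-series results used are
Euler's two expansions.
\end{abstract}

\maketitle

\section{Introduction}

We write $T_n=n(n+1)/2$, $(x)_n=\prod_{r=0}^{n-1}(1-xq^r)$ for
$0\le n\le\infty$, and
$(x_1,\dots,x_m)_\infty=(x_1)_\infty\cdots(x_m)_\infty$.

\subsection*{The theorem}
Colours are monomials in four variables. The \emph{primary} colours are
$A,B,C,D$, the \emph{secondary} colours are $AB,AC,AD,BC,BD,CD$, and the
\emph{quaternary} colour is $ABCD$. The ten non-quaternary colours are ordered
by
\begin{equation}\label{order}
AB<AC<AD<A<BC<BD<B<CD<C<D.
\end{equation}
A \emph{Type-1 partition} consists of $\tau\ge0$ positive integers
$m_1<\dots<m_\tau$ with non-quaternary colours $X_1,\dots,X_\tau$, and $Q\ge0$
positive integers $h_1<\dots<h_Q$ with the quaternary colour, such that:
\begin{enumerate}
\item[(i)] $m_{r+1}-m_r=1$ only if $X_r<X_{r+1}$, or $X_r=X_{r+1}$ is primary;
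\item[(ii)] parts of secondary colour are at least $2$;
\item[(iii)] $h_{r+1}-h_r\ge4$;
\item[(iv)] if $Q>0$, then $h_1\ge2\tau+3$, with equality only if the part $1$
occurs in colour $A$.
\end{enumerate}
A part $m$ of colour $X$ has weight $Xq^m$. The weight of a partition is the
product of the weights of its parts.

\begin{theorem}[{\cite[Theorem 6]{AAB}}]\label{thm:part}
The sum of the weights of all Type-1 partitions is
\[
(-Aq,-Bq,-Cq,-Dq)_\infty .
\]
Equivalently, the number of Type-1 partitions of $n$ whose colours multiply to
$A^iB^jC^kD^l$ equals the number of partitions of $n$ into $i$ distinct parts
of colour $A$, $j$ distinct parts of colour $B$, $k$ distinct parts of colour
$C$ and $l$ distinct parts of colour $D$.
\end{theorem}

The analytic form of the theorem is known as the \emph{key identity}. It is a
sum over integers $Q\ge0$ and $n_X\ge0$, where $X$ runs through the ten colours
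in \eqref{order}. Put $\tau=\sum_Xn_X$ and
\begin{align*}
E&=\sum_{X\text{ secondary}}T_{n_X}\;-\;n_{BC}-n_{BD}-n_{CD},\\
\beta&=(1-q^{n_A})+q^{n_A+n_{BC}+n_{BD}+Q}(1-q^{n_B})
        +q^{n_A+n_{BC}+n_{BD}+Q+n_B+n_{CD}}.
\end{align*}

\begin{theorem}[{\cite[(1.2)]{AAB}}]\label{thm:key}
We have
\begin{equation}\label{key}
\sum_{Q,\,(n_X)} q^{T_\tau+4T_{Q-1}+3Q+2Q\tau+E}\,\beta\,
\frac{(ABCD)^Q}{(q)_Q}\prod_X\frac{X^{n_X}}{(q)_{n_X}}
=(-Aq,-Bq,-Cq,-Dq)_\infty .
\end{equation}
\end{theorem}

\subsection*{Earlier proofs}
The case $D=0$ is the refinement by Alladi, Andrews and Gordon \cite{AAG} of
G\"ollnitz's theorem \cite{Go}. Simpler proofs of that case were given by
Alladi and Andrews \cite{AA}, using a ${}_6\phi_5$ summation, and by Riese
\cite{Ri}, using computer-generated recurrences. I know of two proofs of the
full four-parameter result.

The original proof, by Alladi, Andrews and Berkovich \cite[\S\S5--6]{AAB},
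turns \eqref{key} into a constant term identity by Jacobi's triple product and
applies Bailey's ${}_6\psi_6$ summation. It then truncates the resulting series
and identifies the truncation with a difference of two multiple sums of
$q$-binomial coefficients. This step needs three recurrences and a
verification in three cases. A limit completes the proof.

Konan \cite{Ko1} gave a bijective proof in two stages. He adapts an iterative
algorithm of Bressoud, and proves that it is a bijection onto a class of
ten-coloured partitions with modified gap conditions and forbidden patterns. A
second bijection takes this class to the Type-1 partitions. In \cite{Ko2} he
extends the first stage to any number of primary colours.

\subsection*{What is new}
The contribution of this paper is the proof in Section~\ref{sec:core}. It shows
directly that the left side $G$ of \eqref{key} satisfies
\begin{equation}\label{qdiff}
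G(A,B,C,D)=(1+Aq)\,G(Aq,B,C,D).
\end{equation}
The new ingredient is the polynomial identity \eqref{second}, whose complete
verification is two rows of a table. This argument replaces the triple product,
the ${}_6\psi_6$ summation and all of \cite[\S6]{AAB}. It needs no iterative
bijection and no computer algebra, and it does not assume the theorems of Schur
or G\"ollnitz. Unlike Konan's proof, it is not bijective.

Section~\ref{sec:deduce} contains the routine identification of the generating
functions. It follows the ideas of \cite[\S4 and the start of \S5]{AAB} and is
proved here in full. The rational function $N/(1-ABCDz^2)$, with $N$ as below,
is the function $R$ of \cite{AAB}, where its symmetry is also observed. Thus
\eqref{first} is in substance due to those authors.

The general devices are classical. Evaluating a symmetric expression through a
functional equation in one parameter is modelled on Askey's treatment of the
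Askey--Wilson integral \cite{As}, and the cancellation behind \eqref{qdiff} is
a telescoping in the spirit of Wilf and Zeilberger \cite{WZ}. The map $\LL$
below is a $q$-Borel transform evaluated at $1$. For another evaluation of such
a transform by a difference equation, see \cite[Appendix B]{Aw}.

\section{The main evaluation}\label{sec:core}

We work with formal power series in $A,B,C,D$ whose coefficients are
polynomials in $z$ over $\mathbb Z[[q]]$. All series below are of this kind,
because each $z$ is accompanied by at least one of $A,B,C,D$. We use Euler's
expansions \cite[Corollary 2.2]{An}
\begin{equation}\label{euler}
\sum_{n\ge0}\frac{x^n}{(q)_n}=\frac1{(x)_\infty},\qquad
\sum_{n\ge0}\frac{q^{T_n}x^n}{(q)_n}=(-xq)_\infty .
\end{equation}
Let $\LL$ be the linear map that replaces $z^n$ by $q^{T_n}$ in each
coefficient. Since $T_{n+1}=T_n+n+1$, every series $f$ satisfies
\begin{equation}\label{shift}
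\LL[z f(z)]=\LL[q f(qz)].
\end{equation}

Let $e_r$ be the $r$th elementary symmetric polynomial in $A,B,C,D$, and define
\begin{align*}
N&=1+(e_3-e_4)z^2+e_4(e_1-1)z^3+e_4^2z^5,\\[2pt]
W&=\frac{(-ABqz,-ACqz,-ADqz,-BCqz,-BDqz,-CDqz)_\infty}
        {(Az,Bz,Cz,Dz,ABCDz^2)_\infty}.
\end{align*}
Both are symmetric in $A,B,C,D$.

\begin{lemma}\label{lem:N}
The polynomial $N$ has the two decompositions
\begin{align}
N&=Az(1+BCz)(1+BDz)(1+CDz)\notag\\
 &\qquad+(1+BCDz^2)(1-Az)(1-ABCDz^2),\label{first}\\[4pt]
(1+A)N&=A(1-Bz)(1-Cz)(1-Dz)(1-ABCDz^2)\notag\\
 &\qquad+(1+BCDz^2)(1+ABz)(1+ACz)(1+ADz).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Put $s=B+C+D$, $t=BC+BD+CD$ and $u=BCD$, so that
\[
N=1+(At+u-Au)z^2+Au(A+s-1)z^3+A^2u^2z^5 .
\]
The four products on the right sides have the following coefficients.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
 & 1 & z & z^2 & z^3 & z^4 & z^5\\ \hline
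\text{first in \eqref{first}}   & 0 & A   & At      & Asu      & Au^2   & 0\\
\text{second in \eqref{first}}  & 1 & -A  & u-Au    & A^2u-Au  & -Au^2  & A^2u^2\\ \hline
\text{first in \eqref{second}}  & A & -As & At-A^2u & A^2su-Au & -A^2tu & A^2u^2\\
\text{second in \eqref{second}} & 1 & As  & A^2t+u  & A^3u+Asu & A^2tu  & A^3u^2
\end{array}
\]
The first two rows add up to $N$, and the last two add up to $(1+A)N$.
\end{proof}

\begin{proposition}\label{prop:main}
$\LL[NW]=(-Aq,-Bq,-Cq,-Dq)_\infty$.
\end{proposition}

\begin{proof}
Put $G=\LL[NW]$ and
\begin{align*}
U(z)&=\frac{(-ABqz,-ACqz,-ADqz,-BCz,-BDz,-CDz)_\infty}
           {(Az,Bz,Cz,Dz,ABCDz^2)_\infty},\\[2pt]
V(z)&=(1+BCDz^2)\,
      \frac{(-ABqz,-ACqz,-ADqz,-BCqz,-BDqz,-CDqz)_\infty}
           {(Aqz,Bz,Cz,Dz,ABCDqz^2)_\infty}.
\end{align*}
Multiplying \eqref{first} by $W$ and using $(x)_\infty=(1-x)(xq)_\infty$, we
get, term by term,
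\begin{equation}\label{one}
NW=Az\,U(z)+V(z).
\end{equation}
Let a star denote the substitution $A\mapsto Aq$, which commutes with $\LL$.
Apply it to \eqref{second} and multiply by
\[
W^*=\frac{(-ABq^2z,-ACq^2z,-ADq^2z,-BCqz,-BDqz,-CDqz)_\infty}
         {(Aqz,Bz,Cz,Dz,ABCDqz^2)_\infty}.
\]
Again term by term, we get
\begin{equation}\label{two}
(1+Aq)\,N^*W^*=Aq\,U(qz)+V(z).
\end{equation}
By \eqref{shift}, the right sides of \eqref{one} and \eqref{two} have the same
image under $\LL$. Hence $G=(1+Aq)G^*$, which is \eqref{qdiff}.

Write $G=\sum g_{i,j,k,l}A^iB^jC^kD^l$. Equation \eqref{qdiff} says that
$(1-q^i)g_{i,j,k,l}=q^ig_{i-1,j,k,l}$ for $i\ge1$. Since $G$ is symmetric, the
same recurrence holds in each of the four indices. Also $g_{0,0,0,0}=1$.
Therefore
\begin{equation}\label{coeff}
g_{i,j,k,l}=\frac{q^{T_i+T_j+T_k+T_l}}{(q)_i(q)_j(q)_k(q)_l},
\end{equation}
and the second formula in \eqref{euler} finishes the proof.
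\end{proof}

\section{The partition theorem and the key identity}\label{sec:deduce}

It remains to see that the sums in Theorems \ref{thm:part} and \ref{thm:key}
both equal $\LL[NW]$. Put
\begin{gather*}
P=\frac{(-ABqz,-ACqz,-ADqz,-BCqz,-BDqz,-CDqz)_\infty}
       {(Aqz,Bqz,Cqz,Dqz,ABCDqz^2)_\infty},\\[2pt]
Z_1=\frac{Az(1+BCz)(1+BDz)(1+CDz)}{(1-Az)(1-Bz)(1-Cz)(1-Dz)(1-ABCDz^2)},\\[2pt]
Z_2=\frac{Bz(1+CDz)}{(1-Bz)(1-Cz)(1-Dz)},\qquad
Z_3=\frac1{(1-Cz)(1-Dz)}.
\end{gather*}
Then $PZ_1=Az\,U(z)$. Since $Bz(1+CDz)+(1-Bz)=1+BCDz^2$, we also have
$P(Z_2+Z_3)=V(z)$. So \eqref{one} gives
\begin{equation}\label{PZ}
P\,(Z_1+Z_2+Z_3)=NW.
\end{equation}
We also note that
\begin{equation}\label{tri}
T_\tau+\sum_{r=1}^Q(2\tau+4r-1)=T_\tau+4T_{Q-1}+3Q+2Q\tau=T_{\tau+2Q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Given a Type-1 partition, keep the colours and replace the parts by
\[
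\mu_r=m_r-r\quad(1\le r\le\tau),\qquad
\eta_r=h_r-(2\tau+4r-1)\quad(1\le r\le Q).
\]
These are nonnegative integers. By \eqref{tri}, the total has dropped by
$T_{\tau+2Q}$.

The inequalities $m_r<m_{r+1}$ together with (i) say exactly that the pairs
$(\mu_r,X_r)$ increase weakly in lexicographic order, with no pair of secondary
colour repeated. Condition (iii) says that the $\eta_r$ increase weakly.
Condition (ii) restricts only the first part: if $\mu_1=0$, then $X_1$ is
primary. Given this, the part $1$ of colour $A$ is present if and only if some
$(\mu_r,X_r)$ equals $(0,A)$, because all colours below $A$ are secondary.
Hence we have a bijection from Type-1 partitions onto the finite multisets of
coloured nonnegative integers in which
\begin{enumerate}
\item[(a)] no element of secondary colour is repeated;
\item[(b)] if there are non-quaternary zeros, the least of their colours is
primary;
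\item[(c)] a quaternary zero occurs only if a zero of colour $A$ occurs.
\end{enumerate}
The inverse sorts the multiset and adds back what was subtracted.

Give an element $\mu$ of non-quaternary colour $X$ the weight $Xq^\mu z$, and a
quaternary element $\eta$ the weight $ABCDq^\eta z^2$. The weight of a multiset
then contains the factor $z^{\tau+2Q}$, so $\LL$ sends it to the weight of the
original partition.

The positive elements are subject only to (a), so their generating function is
$P$. The zeros are chosen independently of them, and by (b) and (c) there are
three cases.
\begin{itemize}
\item The least non-quaternary colour of a zero is $A$. Zeros of colours
$BC,BD,CD$ occur at most once each, and zeros of colours $B,C,D,ABCD$ are
unrestricted. This gives $Z_1$.
\item The least such colour is $B$. A zero of colour $CD$ occurs at most once,
zeros of colours $C,D$ are unrestricted, and no zero is quaternary. This gives
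$Z_2$.
\item All zeros, if there are any, have colour $C$ or $D$. This gives $Z_3$.
\end{itemize}
So the sum of the weights of the Type-1 partitions is $\LL[P(Z_1+Z_2+Z_3)]$.
Now apply \eqref{PZ} and Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By \eqref{tri}, the left side of \eqref{key} is the image under $\LL$ of
\[
\sum_{Q,\,(n_X)}q^E\,\beta\,\frac{(ABCDz^2)^Q}{(q)_Q}
\prod_X\frac{(Xz)^{n_X}}{(q)_{n_X}} .
\]
For each of the three summands of $\beta$, this sum is a product of eleven
single sums. Evaluate them by \eqref{euler} and its consequence
$\sum_n(1-q^n)x^n/(q)_n=x/(x)_\infty$. The three results are
\begin{align*}
Az\,\frac{(-ABqz,-ACqz,-ADqz,-BCz,-BDz,-CDz)_\infty}
         {(Az,Bz,Cz,Dz,ABCDz^2)_\infty}&=PZ_1,\\[2pt]
Bz\,\frac{(-ABqz,-ACqz,-ADqz,-BCqz,-BDqz,-CDz)_\infty}
         {(Aqz,Bz,Cz,Dz,ABCDqz^2)_\infty}&=PZ_2,\\[2pt]
\frac{(-ABqz,-ACqz,-ADqz,-BCqz,-BDqz,-CDqz)_\infty}
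     {(Aqz,Bqz,Cz,Dz,ABCDqz^2)_\infty}&=PZ_3.
\end{align*}
Again apply \eqref{PZ} and Proposition~\ref{prop:main}.
\end{proof}

The coefficient form of the key identity, \cite[(1.7)]{AAB}, is now
\eqref{coeff}. For completeness we also derive the uncoloured theorem, using
the substitution of \cite[\S3]{AAB}.

\begin{corollary}[{\cite[Theorem 3]{AAB}}]
Let $S$ be the set of positive integers congruent to $7$, $11$, $13$ or $14$
modulo $15$. The number of partitions of $n$ into distinct parts from $S$
equals the number of partitions of $n$ into parts
$\not\equiv1,2,4,8\pmod{15}$ such that:
\begin{itemize}
\item non-multiples of $15$ differ by at least $15$, with equality only if
they lie in $S$;
\item parts outside $S$ exceed $15$;
\item multiples of $15$ differ by at least $60$;
\item every multiple of $15$ is at least $30+30\tau$ if $7$ is a part, and at
least $45+30\tau$ otherwise, where $\tau$ is the number of non-multiples of
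$15$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $w$ take the values $8,4,2,1$ on $A,B,C,D$, and extend it additively to
products. Replace each part $m$ of colour $X$ by $15m-w(X)$. Along
\eqref{order}, $w$ takes the decreasing values $12,10,9,8,6,5,4,3,2,1$. So
positive integers in these ten colours correspond bijectively to positive
integers $\not\equiv0,1,2,4,8\pmod{15}$, and the primary colours correspond to
$S$. Quaternary parts become multiples of $15$.

For parts $m\le m'$ of non-quaternary colours $X,X'$, the images differ by
$15(m'-m)+w(X)-w(X')$. This has absolute value less than $15$ if $m'=m$, and
exceeds $15$ if $m'\ge m+2$. If $m'=m+1$, it exceeds $15$ exactly when $X<X'$,
and equals $15$ exactly when $X=X'$. Thus the inequalities $m_r<m_{r+1}$ and
conditions (i)--(iv) become the listed conditions. On either side of
Theorem~\ref{thm:part}, a partition of weight $A^iB^jC^kD^lq^M$ becomes a
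partition of $15M-8i-4j-2k-l$, and the corollary follows.
\end{proof}

\begin{remark}
For G\"ollnitz's theorem alone, set $D=0$. Then $N=1+ABCz^2$, and the only
calculation in the proof, Lemma~\ref{lem:N}, shrinks to
\[
N=Az(1+BCz)+(1-Az),\qquad
(1+A)N=A(1-Bz)(1-Cz)+(1+ABz)(1+ACz).
\]
\end{remark}

\end{document}
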